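\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Anti-Sidorenko orientations of large trees and typical paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, Himwich, Mani, and Zhou conjectured that every tree has a \textit{tournament anti-Sidorenko} orientation, one whose density in tournaments is asymptotically maximized by the random tournament. We prove this for every tree containing $K$ vertex-disjoint two-edge paths, where $K$ is an absolute constant. This covers almost all trees, all large trees of sublinear maximum degree, and all trees of large diameter. It reduces the conjecture to finitely many trees, and shows that for every tree the conjectured inequality holds up to an absolute constant factor.

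We also prove that the fraction of orientations of a long path that are anti-Sidorenko converges to an explicit Gaussian probability, which lies between $0.431$ and $0.434$.
\end{abstract}
\maketitle

\section{Introduction}

The homomorphism density $t_H(G)$ is the probability that a uniformly random map $V(H)\to V(G)$ sends every edge of $H$ to an edge of $G$. Sidorenko \cite{Sid} asked whether, for bipartite $H$, random graphs asymptotically minimize $t_H(G)$ at a given edge density. In tournaments the random example can instead be a maximizer. Following Fox, Himwich, Mani, and Zhou \cite{FHMZ}, call an oriented graph $D$ TAS (\textit{tournament anti-Sidorenko}) if $t_D(G)\le 2^{-e(D)}$ for all tournaments $G$.

We work with the limit form of this definition. A \textit{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. Then $D$ is TAS if and only if
$$
t_D(W):=\int\prod_{(u,v)\in E(D)}W(x_u,x_v)\prod_{v\in V(D)}dx_v\le 2^{-e(D)}
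$$
for every tournamenton $W$; see \cite[Proposition 2.1]{CL}. Our main subject is the following conjecture from \cite{FHMZ}.

\begin{conjecture}[TAS trees]\label{conj:trees}
Every tree has a TAS orientation.
\end{conjecture}

It is known for paths, by Sah, Sawhney, and Zhao \cite{SSZ}, and for trees with at most one vertex of even degree \cite{FHMZ}. He, Mani, Nie, Tung, and Wei \cite{HMNTW} proved it for caterpillars. They also showed that a minimal counterexample has no \textit{isomorphic pair}, that is, no two isomorphic rooted branches hanging from the same vertex. More recently, Chen, Clemen, and Noel \cite{CCN} proved it for spiders with three legs.

Our main theorem replaces these structural hypotheses with a size condition. Let $\nu(T)$ be the maximum number of vertex-disjoint two-edge paths in $T$, and let $P_3$ be the directed path $\rightarrow\rightarrow$. Every tournamenton satisfies $4t_{P_3}(W)\le1$, with equality exactly when $W$ is regular.

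\begin{theorem}[Large trees]\label{thm:trees}
For every $\eps\in(0,1)$ there is $K(\eps)$ such that every tree $T$ with $\nu(T)\ge K(\eps)$ has an orientation $D$ satisfying
$$
t_D(W)\le 2^{-e(T)}\bigl(4t_{P_3}(W)\bigr)^{(1-\eps)\nu(T)}
$$
for all tournamentons $W$. In particular, $D$ is TAS.
\end{theorem}

The exponent is asymptotically optimal: $1-\eps$ cannot be replaced by any constant larger than $1$ (Section \ref{sec:cor}).

\begin{corollary}\label{cor:trees}
There is an absolute constant $K$ with the following properties.
\begin{itemize}
\item[(i)] A tree on $n$ vertices has a TAS orientation if its maximum degree is at most $n/K$, or if its diameter is at least $K$, or if $n\ge K$ and it has no isomorphic pair.
\item[(ii)] If Conjecture \ref{conj:trees} holds for trees with fewer than $K$ vertices, then it holds for all trees.
\item[(iii)] Every tree $T$ has an orientation $D$ with $t_D(W)\le 2^K\cdot2^{-e(T)}$ for all $W$.
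\item[(iv)] Of the exponentially many unlabeled trees on $n$ vertices, at most $n^{O(1)}$ have no TAS orientation.
\end{itemize}
\end{corollary}

We do not prove Conjecture \ref{conj:trees} in full. The constant $K$ is effective, but it is far too large for the trees in (ii) to be checked.

Our second result concerns a uniformly random orientation of a long path. It was conjectured in \cite{HMNTW} that such a path is TAS with probability $\frac12-o(1)$. A disproof by Chen, Clemen, Noel, and Sharfenberg is announced in \cite{CCN}; we have not seen that work, and claim no priority for the disproof. Exponentially large families of TAS paths were found in \cite{CCN} and by Chen and Lin \cite{CL}. These families have vanishing density, and \cite{CCN} raises the possibility that a positive fraction of all orientations are TAS. We confirm this and determine the fraction.

\begin{theorem}[TAS density]\label{thm:paths}
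Let $\xi_0,\xi_1,\dots$ be independent standard Gaussians. As $n\to\infty$, the fraction of orientations of the $n$-edge path that are TAS tends to
$$
p=\PP\Bigl(\sum_{j\ge0}\xi_jx^j>0\text{ for all }x\in[0,4/\pi^2]\Bigr).
$$
Moreover $0.431<p<0.434$.
\end{theorem}

Both proofs use random orientations. For a fixed $W$, the average of $t_D(W)$ over all orientations is exactly $2^{-e(D)}$, so the difficulty is to handle all $W$ at once. We argue separately according to whether $W$ is close to regular, a division that Chen and Lin \cite{CL} also use for paths. For trees, the starting point is the observation in \cite{FHMZ} that the disjoint union of all orientations of a graph is TAS, by the AM-GM inequality. We show that a suitably random orientation of a tree can be cut into bounded pieces, to which a version of this argument applies. The main step is to make the cost of cutting small compared with the degree variance of $W$, however small that variance is.

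\subsection{Structure of the paper}
Section \ref{sec:prelim} collects basic estimates. Section \ref{sec:paths} proves Theorem \ref{thm:paths}. Section \ref{sec:trees}, which does not depend on Section \ref{sec:paths}, deduces Theorem \ref{thm:trees} and Corollary \ref{cor:trees} from a cutting inequality. That inequality is proved in Section \ref{sec:cut}.

\section{Polynomial expansion and spectral estimates}\label{sec:prelim}

Given a tournamenton $W$, put $U=2W-1$. This is a skew-symmetric kernel with $|U|\le1$. We view it as the operator $(Uf)(x)=\int U(x,y)f(y)\,dy$, and let $Jf$ be the constant function $\int f$. Throughout we write
$$
g=U1,\qquad \eta=\|g\|_2,\qquad \rho=2/\pi,\qquad \tau(D)=2^{e(D)}t_D(W).
$$
Thus $D$ is TAS when $\tau(D)\le1$ for all $W$, and $\tau(P_3)=\int(1+g)(1-g)=1-\eta^2$. We have
\begin{equation}\label{eq:basic}
\|Uf\|_\infty\le\|f\|_1\le\|f\|_2,\qquad \int Uf=-\langle g,f\rangle,\qquad \|Uf\|_2\le\rho\|f\|_2.
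\end{equation}
The first two facts are immediate. The third is \cite[Proposition 2.3]{GIKK}, by which the square of a skew-symmetric kernel with values in $[-\frac12,\frac12]$ has spectral radius at most $1/\pi^2$. In particular $\eta^2\le\rho^2<\frac12$. We will also use $\rho^{-1}<2$, $\rho^{-2}<3$ and $(1-\rho)^{-1}<3$.

Part (iii) of the next lemma is the isomorphic pair inequality of \cite{HMNTW}.

\begin{lemma}\label{lem:basic}
Let $D$ be an oriented forest.
\begin{itemize}
\item[(i)] For any edge $e$, the average of $\tau(D)$ over the two directions of $e$ is $\tau(D-e)$. In particular $\tau(D)\le2\tau(D-e)$.
\item[(ii)] $|\tau(D)-1|\le2^{e(D)}\eta^2$.
\item[(iii)] Suppose $D$ is obtained from $D'$ by adding two copies of a rooted oriented tree $B$ and joining their roots to a vertex $v$ of $D'$, by one edge into $v$ and one edge out of $v$. Then $\tau(D)\le\tau(D')\tau(B)^2$.
\end{itemize}
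\end{lemma}

\begin{proof}
Part (i) follows from $W(x,y)+W(y,x)=1$.

For (ii), expand $\prod(1+U(x_u,x_v))$ as a sum over edge sets. The empty set contributes $1$, and a set with an isolated edge contributes $0$. Any other set has two nonadjacent leaves. Integrating them out gives a factor $\pm g(x_u)g(x_v)$, where possibly $u=v$, so the contribution has absolute value at most $\eta^2$.

For (iii), let $f(x)$ be the integral defining $\tau(B)$ with the root variable fixed at $x$. The two branches contribute the factor $(Jf+Uf)(Jf-Uf)\le\tau(B)^2$ at $v$.
\end{proof}

\section{Randomly oriented paths}\label{sec:paths}

Encode a uniformly random orientation $D$ of the $n$-edge path by independent signs $\sigma_1,\dots,\sigma_n$. For an interval $I\subseteq[n]$ let $\sigma_I=\prod_{i\in I}\sigma_i$, and put $m_\ell=\langle1,U^\ell1\rangle$. The polynomial expansion (see \cite{HMNTW,CL}) reads
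\begin{equation}\label{eq:expansion}
\tau(D)=\int(J+\sigma_1U)\cdots(J+\sigma_nU)1=\sum_{S\subseteq[n]}\ \prod_{I}\sigma_Im_{|I|},
\end{equation}
where $I$ ranges over the maximal intervals in $S$. For odd $\ell$ we have $m_\ell=0$. By the spectral theorem for $-U^2$, there is a probability measure $\mu$ on $[0,\rho^2]$ with
\begin{equation}\label{eq:moments}
m_{2j+2}=-\langle g,U^{2j}g\rangle=-\eta^2\int(-x)^j\,d\mu(x)\qquad(j\ge0).
\end{equation}
Hence the terms of \eqref{eq:expansion} with exactly one interval sum to $-\sqrt n\,\eta^2\int G_n\,d\mu$, where
$$
G_n(x)=\frac1{\sqrt n}\sum_{j\ge0}(-x)^j\sum_{|I|=2j+2}\sigma_I.
$$
Write $\min G_n$ for the minimum over $[0,\rho^2]$. We show that, with high probability, its sign decides whether $D$ is TAS.

\begin{lemma}\label{lem:necessary}
If $\min G_n<0$, then $D$ is not TAS.
\end{lemma}

\begin{proof}
Choose $\beta\in[0,1)$ with $G_n(\beta^2\rho^2)<0$. Let $U_*(x,y)=\sgn\sin2\pi(y-x)$ and $\phi(x)=\cos2\pi x$. Then $U_*1=0$, and $e^{2\pi ix}$ is an eigenfunction of $U_*$ with eigenvalue $i\rho$, so $U_*^2\phi=-\rho^2\phi$. For small $t>0$, the kernel
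$$
U(x,y)=\beta U_*(x,y)+t(\phi(x)-\phi(y))
$$
is skew-symmetric and bounded by $1$. It has $g=t\phi$ and $\eta^2=t^2/2$, and hence $m_{2j+2}=-\eta^2(-\beta^2\rho^2)^j+O_j(t^3)$. By \eqref{eq:expansion}, $\tau(D)=1-\sqrt n\,\eta^2G_n(\beta^2\rho^2)+O_n(t^3)$, which exceeds $1$ for small $t$.
\end{proof}

\begin{lemma}\label{lem:small}
There are absolute constants $c,C>0$ and a random variable $\Lambda\ge0$, depending only on $D$ and with $\EE\Lambda\le1$, such that for every $W$ with $\eta\le c$,
$$
\log\tau(D)\le\sqrt n\,\eta^2\bigl(-\min G_n+C\sqrt\Lambda\,\eta^2\bigr).
$$
\end{lemma}

\begin{proof}
In \eqref{eq:expansion} keep $m_1=0$ and replace $m_2,\dots,m_n$ by complex variables $y_2,\dots,y_n$. Call the resulting polynomial $Z$. Let $Z[a,b]$ be the corresponding polynomial for the edges $a,\dots,b$, with $Z[a,b]=1$ if $b<a$. We work on the polydisc $|y_\ell|\le r_\ell:=\frac1{100}(3/4)^\ell$.

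As in \cite[Section 3]{CL}, we begin with the recurrence
$$
Z[a,b]=Z[a,b-1]+\sum_{\ell=2}^{b-a+1}\sigma_{[b-\ell+1,b]}\,y_\ell\,Z[a,b-\ell-1].
$$
Since $\sum_{\ell\ge2}r_\ell(10/9)^\ell<\frac1{10}$, induction shows that $Z[a,b]\ne0$ and that $Z[a,b]/Z[a,b-1]$ is within $\frac1{10}$ of $1$. By symmetry the same holds for $Z[a,b]/Z[a+1,b]$. In particular $\log Z$ has a branch that vanishes at $0$ and is analytic near the polydisc.

Fix $i\in[n]$. Sorting the terms of $Z$ by the interval containing $i$, if there is one, gives $Z=Z[1,i-1]\,Z[i+1,n]\,(1+\zeta)$, where
$$
\zeta=\sum_{\substack{a\le i\le b\\a<b}}\sigma_{[a,b]}\,y_{b-a+1}\frac{Z[1,a-2]\,Z[b+2,n]}{Z[1,i-1]\,Z[i+1,n]},
\qquad
|\zeta|\le\sum_{\ell\ge2}\ell r_\ell\Bigl(\frac{10}9\Bigr)^{\ell+1}\le\frac13.
$$
Changing $\sigma_i$ only negates $\zeta$, so it changes $\log Z$ by at most $\log2$. By the Efron--Stein inequality, $\EE|\log Z-\EE\log Z|^2\le n$ at every point of the polydisc.

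Write $\log Z-\EE\log Z=\sum_\alpha c_\alpha y^\alpha$ in multi-index notation, and put $\Lambda=\frac1n\sum_\alpha|c_\alpha|^2r^{2\alpha}$. Parseval's identity on the torus $|y_\ell|=r_\ell$ gives $\EE\Lambda\le1$. The series has no constant term, and its linear part is $\sum_{|I|\ge2}\sigma_Iy_{|I|}$.

Now set $y_\ell=m_\ell$. Since $|m_\ell|\le\rho^{\ell-2}\eta^2$ and $\rho<3/4$, we have $q:=\sum_\ell(m_\ell/r_\ell)^2=O(\eta^4)$. For small $c$ we have $q\le\frac12$, so this point lies in the polydisc. By Cauchy--Schwarz the terms with $|\alpha|\ge2$ contribute at most
$$
\sqrt{n\Lambda}\,\Bigl(\sum_{k\ge2}q^k\Bigr)^{1/2}\le C\sqrt{n\Lambda}\,\eta^4.
$$
The linear part is at most $-\sqrt n\,\eta^2\min G_n$. Finally, $\EE\log\tau(D)\le\log\EE\tau(D)=0$ by Jensen's inequality and Lemma \ref{lem:basic}(i).
\end{proof}

\begin{lemma}\label{lem:large}
Fix $\eta_1\in(0,1)$. With probability $1-o_n(1)$, we have $\tau(D)\le1$ for every $W$ with $\eta\ge\eta_1$.
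\end{lemma}

\begin{proof}
Let $f\ge0$ with $\int f=1$, and put $V=\int(J+\sigma_1U)(J+\sigma_2U)(J+\sigma_3U)f$. Then $0\le V\le8$, $\EE V=1$ and $\EE[\sigma_1\sigma_2V]=-\eta^2$. So $V$ has variance at least $\eta^4$, and
$$
\EE\sqrt V=1-\frac12\EE(\sqrt V-1)^2\le1-\frac{\eta^4}{2(1+\sqrt8)^2}\le1-\frac{\eta^4}{30}.
$$
Revealing three edges at a time, we find that a random path $Q$ with $3k$ edges has $\EE\sqrt{\tau(Q)}\le(1-\eta^4/30)^k$. Fix $k$ so that this is at most $\frac14$ whenever $\eta\ge\eta_1$.

Take $h=\lfloor n/(3k+1)\rfloor$ vertex-disjoint segments of $D$, each with $3k$ edges. With probability $1-o_n(1)$, each of the $8^k$ orientations occurs on at most $2h/8^k$ segments. On this event, for every $W$ with $\eta\ge\eta_1$, the average of $\sqrt\tau$ over the segments is at most $\frac12$. By AM-GM the product of their values of $\tau$ is at most $4^{-h}$. At most $h+3k$ edges lie outside the segments, so Lemma \ref{lem:basic}(i) gives $\tau(D)\le2^{h+3k}4^{-h}\le1$ for large $n$.
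\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Let $G(x)=\sum_j\xi_jx^j$. The variables $\sigma_I$ are centered and orthonormal. By the central limit theorem for finitely dependent stationary sequences, any fixed number of coefficients of $G_n$ converge jointly to independent standard Gaussians. The terms of degree greater than $k$, in either $G_n$ or $G$, have expected supremum norm at most $\sum_{j>k}\rho^{2j}$ on $[0,\rho^2]$. Hence $\min G_n\to\min G$ in distribution. The limit has no atoms, as it is the sum of $\xi_0$ and an independent variable. Lemma \ref{lem:necessary} now gives $\limsup\PP(D\text{ is TAS})\le p$.

Conversely, fix $\gamma>0$. If $\min G_n\ge\gamma$ and $\Lambda\le1/\gamma$, then Lemma \ref{lem:small} gives $\tau(D)\le1$ whenever $\eta\le\eta_1$, for some $\eta_1>0$ depending only on $\gamma$. By Lemma \ref{lem:large} and Markov's inequality,
$$
\liminf\PP(D\text{ is TAS})\ge\PP(\min G\ge\gamma)-\gamma.
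$$
Letting $\gamma\to0$ proves that the limit is $p$.

It remains to estimate $p$. By symmetry, $2p$ is the probability that $G$ has no zero in $[0,\rho^2]$. The expected density of real zeros of $G$ on $(-1,1)$ is $1/(\pi(1-x^2))$ \cite{EK}, which bounds $p$ from below. For an upper bound, $p$ is at most the probability that $G(0)$ and $G(\rho^2)$ are both positive, and these Gaussians have correlation $\sqrt{1-\rho^4}$. Therefore
$$
0.431<\frac12-\frac{\artanh(\rho^2)}{2\pi}\le p\le\frac12-\frac{\arcsin(\rho^2)}{2\pi}<0.434,
$$
as claimed.
\end{proof}

\section{The conjecture on trees}\label{sec:trees}

\subsection{Pruning}
From now on trees are rooted. A \textit{branch} at $v$ is the rooted subtree formed by a child of $v$ and all its descendants. Call a tree \textit{lean} if no vertex has four pairwise isomorphic branches. Removing all isomorphic pairs can destroy every two-edge path. Pruning only until the tree is lean loses none.

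\begin{lemma}[Pruning]\label{lem:prune}
For every rooted tree $T$ there is a finite list of lean trees $T_i$, each with at least three vertices, and positive integers $w_i$, such that
$$
\sum_iw_i\nu(T_i)=\nu(T),\qquad w_i^2\le\nu(T),
$$
and the following holds. For any orientations $D_i$ of the $T_i$, there is an orientation $D$ of $T$ with $\tau(D)\le\prod_i\tau(D_i)^{w_i}$ for all $W$.
\end{lemma}

\begin{proof}
We induct on the size of $T$. If $T$ has at most two vertices, take the empty list. If it has more and is lean, take $T$ with weight $1$. Otherwise some vertex $v$ has four branches isomorphic to a rooted tree $B$. Delete two of them to obtain $T'$.

In a family of disjoint two-edge paths in $T$, at most one path contains $v$, and it meets at most two of the four branches. After permuting the branches we may assume that it avoids the deleted ones. Hence $\nu(T)=\nu(T')+2\nu(B)$. Also $\nu(T)\ge4\nu(B)$. By Lemma \ref{lem:basic}(iii), we may therefore take the list for $T'$ together with the list for $B$, doubling the weights in the latter.
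\end{proof}

\begin{lemma}\label{lem:lean}
Lean trees have the following properties.
\begin{itemize}
\item[(i)] A lean tree $T$ on $n\ge3$ vertices has $n\le36\nu(T)$.
\item[(ii)] For every $\gamma>0$ and $k\ge1$ there is $\delta>0$ such that, in any lean tree on $n$ vertices, any set $X$ of at most $\delta n$ vertices has at most $\gamma n$ vertices within distance $k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $X$ be the set of $3\nu(T)$ vertices covered by a maximum family of disjoint two-edge paths. Each component of $T-X$ has at most two vertices. At most $|X|$ components contain the parent of a vertex of $X$. The others are branches at vertices of $X$, and by leanness those at any one vertex have at most $3\cdot1+3\cdot2$ vertices in total. Thus $n\le12|X|$.

For (ii), it suffices to treat $k=1$ and iterate. Fix $j$, and call a vertex \textit{heavy} if the subtree rooted at it has more than $j$ vertices. There are at most $4^j/3$ rooted trees with at most $j$ vertices, so each vertex has at most $4^j$ children that are not heavy. The heavy vertices form a subtree with at most $n/j$ childless vertices, so the vertices of $X$ have at most $|X|+n/j$ heavy children in total. Counting also $X$ and its parents, at most $(4^j+3)|X|+n/j$ vertices lie within distance $1$ of $X$. Choose $j$ large and then $\delta$ small.
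\end{proof}

We also use the standard fact that, for every $s\ge1$, one can delete at most $n/s$ vertices from an $n$-vertex tree so that all remaining components have at most $s$ vertices. Indeed, one repeatedly deletes a deepest vertex whose current subtree has more than $s$ vertices.

\subsection{The random orientation}\label{sec:random}
Fix a small $\eps>0$. Call a vertex \textit{big} if it has more than $\Delta$ children. There are at most $n/\Delta$ big vertices. By Lemma \ref{lem:lean}(ii) we can choose $\Delta=\Delta(\eps)\ge1$ so that, in every lean tree on $n$ vertices, at most $\eps n$ vertices lie within distance $1$ of a big vertex.

Let $T$ be a lean tree on $n$ vertices. Partition its edges into \textit{blocks} as follows.
\begin{itemize}
\item Fix $\nu(T)$ disjoint two-edge paths, and \textit{mark} those with no vertex within distance $1$ of a big vertex. Each marked path is a block. There are at least $\nu(T)-\eps n$ of them.
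\item Group the children of each big vertex into pairs of \textit{partners}, leaving at most one child over. The two edges joining a pair of partners to their parent form a block.
\item Every other edge is a block by itself.
\end{itemize}
Each block is a path, and so has two orientations as a directed path. Choose one uniformly at random, independently for each block, and call the result $D$.

Put $\sigma_v=1$ if the edge between $v$ and its parent points to $v$, and $\sigma_v=-1$ if it points to the parent. At the root put $\sigma_v=0$. We count $v$ as one of its own descendants. For a descendant $u$ of $v$, let $\sigma(v,u)$ be the product of $\sigma_w$ over the vertices $w\ne v$ on the path from $v$ to $u$.

\begin{lemma}\label{lem:random}
The orientation $D$ has the following properties.
\begin{itemize}
\item[(i)] If a set $S$ of children of $v$ is closed under taking partners, then $|\sum_{c\in S}\sigma_c|\le\Delta$.
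\item[(ii)] If $S$ is a set of descendants of $v$, all at the same distance from $v$, then we have $\EE\bigl(\sum_{u\in S}\sigma(v,u)\bigr)^2\le|S|$.
\item[(iii)] If a subtree $Q$ contains $b(Q)$ marked paths, then $\EE\,\tau(D[Q])\le(1-\eta^2)^{b(Q)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because partners have opposite signs.

For (ii), let $u\ne u'$ lie in $S$. Then $\sigma(v,u)\sigma(v,u')$ is the product of the signs along the path from $u$ to $u'$. Its mean is zero unless that path is a union of two-edge blocks. A marked path shares no vertex with another two-edge block, and a partner block inside the path must be centered at the top vertex of the path. So in the remaining case the path is a single block, $u$ and $u'$ are siblings, and the product is $-1$.

For (iii), average over the blocks that have exactly one edge in $Q$. By Lemma \ref{lem:basic}(i) this deletes those edges. What remains consists of $b(Q)$ components isomorphic to $P_3$, some partner blocks, and isolated vertices. Both ends of a deepest partner block are leaves, so by Lemma \ref{lem:basic}(iii) removing them does not decrease $\tau$. Removing all partner blocks in this way proves the claim.
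\end{proof}

The next proposition is the main step, and is proved in Section \ref{sec:cut}.

\begin{proposition}[Cutting]\label{prop:cut}
There are $s\ge1$ and $\eta_0\in(0,1)$, depending only on $\eps$, such that the following holds for every lean tree $T$ on $n$ vertices. There is a deterministic set $R$ of at most $\eps n$ vertices such that all components of $T-R$ have at most $s$ vertices, and there is a random variable $\Xi\ge0$, depending only on $D$ and with $\EE\,\Xi\le\eps n$, such that
$$
\tau(D)\le e^{\Xi\eta^2}\tau(D-R)\qquad\text{for every }W\text{ with }\eta\le\eta_0.
$$
\end{proposition}

Away from regular tournamentons, cutting is easy. By Lemma \ref{lem:lean}(ii) and the fact following it, there is $s^*=s^*(\eps)$ such that $T$ has a set $R^*$ of at most $\eps n$ vertices that meets at most $\eps\eta_0^2n$ edges and leaves components with at most $s^*$ vertices. Lemma \ref{lem:basic}(i) then gives
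\begin{equation}\label{eq:easycut}
\tau(D)\le e^{\eps n\eta^2}\tau(D-R^*)\qquad\text{for every }W\text{ with }\eta\ge\eta_0.
\end{equation}

\subsection{Averaging over the pieces}
Now let $T$ be any tree, rooted arbitrarily, and put $\nu=\nu(T)$. Take the list $(T_i,w_i)$ from Lemma \ref{lem:prune}, and let $n_i$ be the number of vertices of $T_i$. By Lemma \ref{lem:lean}(i),
\begin{equation}\label{eq:weights}
\sum_iw_in_i\le36\nu,\qquad\sum_iw_i^2n_i\le36\nu^{3/2}.
\end{equation}
Let the $D_i$ be independent random orientations of the $T_i$ as in Section \ref{sec:random}.

\begin{lemma}[Averaging]\label{lem:average}
For each $i$, fix a set $R_i$ of at most $\eps n_i$ vertices such that all components of $T_i-R_i$ have at most $s$ vertices. There is a random variable $\Psi\ge0$, depending only on the $D_i$ and with $\EE\Psi=O_s(\nu^{3/4})$, such that for every $W$,
$$
\prod_i\tau(D_i-R_i)^{w_i}\le(1-\eta^2)^{(1-72\eps)\nu}e^{\Psi\eta^2}.
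$$
\end{lemma}

\begin{proof}
Give each component $Q$ of $T_i-R_i$ weight $w_i$. Its \textit{type} $\alpha$ consists of the number $b(Q)$ and the isomorphism class of $D_i[Q]$. There are $O_s(1)$ types. For each type define $\phi_\alpha=\phi_\alpha(W)$ by
$$
\tau(D_i[Q])=(1-\eta^2)^{b(Q)}(1+\phi_\alpha).
$$
Lemma \ref{lem:basic}(ii) and $\eta^2<\frac12$ give $|\phi_\alpha|\le C_s\eta^2$ for a constant $C_s$.

Let $A_\alpha$ be the total weight of the components of type $\alpha$. By Lemma \ref{lem:random}(iii) we have $\sum_\alpha(\EE A_\alpha)\phi_\alpha\le0$ for every $W$. Hence
$$
\prod_\alpha(1+\phi_\alpha)^{A_\alpha}\le\exp\Bigl(\sum_\alpha(A_\alpha-\EE A_\alpha)\phi_\alpha\Bigr)\le e^{\Psi\eta^2},
\quad\text{where }\Psi=C_s\sum_\alpha|A_\alpha-\EE A_\alpha|.
$$
No block has edges in two components, so the components are oriented independently. By \eqref{eq:weights}, each $A_\alpha$ has variance at most $36\nu^{3/2}$, and so $\EE\Psi=O_s(\nu^{3/4})$. Finally, each vertex of $R_i$ lies on at most one marked path. Thus the weighted sum of the numbers $b(Q)$ is at least $\sum_iw_i(\nu(T_i)-2\eps n_i)\ge(1-72\eps)\nu$.
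\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Let $R_i$ and $\Xi_i$ be given by Proposition \ref{prop:cut} for $T_i$, and let $R_i^*$ be as in \eqref{eq:easycut}. Apply Lemma \ref{lem:average} to the sets $R_i$ and to the sets $R_i^*$, obtaining $\Psi$ and $\Psi^*$. If $\nu$ is large in terms of $\eps$, then
$$
\EE\Bigl[\Psi+\Psi^*+\sum_iw_i\Xi_i\Bigr]\le O_\eps(\nu^{3/4})+36\eps\nu\le37\eps\nu.
$$
Fix orientations $D_i$ for which the quantity in brackets is at most $37\eps\nu$. Let $D$ be the orientation of $T$ provided by Lemma \ref{lem:prune}. This choice does not depend on $W$.

Given $W$, use Proposition \ref{prop:cut} if $\eta\le\eta_0$ and \eqref{eq:easycut} otherwise. In both cases
$$
\tau(D)\le(1-\eta^2)^{(1-72\eps)\nu}e^{73\eps\nu\eta^2}\le(1-\eta^2)^{(1-145\eps)\nu}.
$$
Since $1-\eta^2=4t_{P_3}(W)$, replacing $\eps$ by $\eps/145$ completes the proof.
\end{proof}

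\subsection{Consequences and sharpness}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:trees}]
Let $K_0=K(1/2)\ge1$ and $K=36K_0$. Trees with at most two vertices are trivial, and trees with $\nu(T)\ge K_0$ have TAS orientations. So let $T$ have $n\ge3$ vertices and $\nu(T)<K_0$. Let $X$ be the vertex set of a maximum family of disjoint two-edge paths. Then $|X|<3K_0$, and each component of $T-X$ has at most two vertices and a neighbor in $X$.

If $T$ has maximum degree $d$, then $n\le(1+2d)|X|<Kd$. The diameter of $T$ is less than $K$, since a path with $K$ edges already has $\nu\ge K_0$. If $T$ has no isomorphic pair then it is lean, so $n<K$ by Lemma \ref{lem:lean}(i). This proves (i).

By \eqref{eq:weights}, the list in Lemma \ref{lem:prune} has $\sum_iw_in_i<K$. This gives (ii), and it gives (iii) because $\tau(D_i)\le2^{n_i}$.

For (iv), note that fewer than $|X|$ components of $T-X$ have two or more neighbors in $X$. Hence $T$ arises from a tree with fewer than $9K_0$ vertices by attaching pendant paths with one or two edges. There are $n^{O(1)}$ such trees.
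\end{proof}

To see that the exponent in Theorem \ref{thm:trees} is optimal, let $T$ be the spider with $k$ legs of three edges each, so that $\nu(T)=k$. Take any $W$ with $\eta>0$ such that $U(x,\cdot)=0$ for all $x\le\frac12$. Every oriented two-edge path has $\tau=1\pm\eta^2$. Restricting the central variable to $[0,\frac12]$ therefore shows that every orientation $D$ of $T$ has $\tau(D)\ge\frac12(1-\eta^2)^k$.

\section{Proof of the cutting inequality}\label{sec:cut}

We now prove Proposition \ref{prop:cut}. Sums and products over $c$ always range over the children of $v$. Define functions $F_v\ge0$ recursively by
\begin{equation}\label{eq:recursion}
F_v=(J+\sigma_vU)\prod_cF_c.
\end{equation}
At the root, $F_v$ is the constant $\tau(D)$. Inside each component of $T-R$ we follow this recursion to second order in $\eta$. At the vertices of $R$ we use a cruder bound, which keeps the first-order term but discards the accumulated error.

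In this section $C$ denotes a constant depending only on $\Delta$, which may change from line to line. Constants implicit in $O(\cdot)$ may depend on both $\Delta$ and $s$. For functions, $O(\cdot)$ refers to the supremum norm. We assume $\eta\le\eta_0$, where $\eta_0$ is small in terms of $\Delta$ and $s$.

\subsection{The cut set}
Let $\omega_v=\sum_u\rho^{\dist(v,u)}$, summed over the descendants $u$ of $v$. Then $\omega_v=1+\rho\sum_c\omega_c$ and $\sum_v\omega_v\le3n$. Take at most $n/s$ vertices whose deletion leaves components with at most $s$ vertices. Add all $v$ with $\omega_v>s$, and then the partners of all vertices chosen so far. The resulting set $R$ has $|R|\le8n/s$. A vertex outside $R$ has at most $2s$ children, each with $\omega_c\le2s$.

Let $d(v)$ be the distance from $v$ to $R$, infinite if $R$ is empty, and put $\Gamma=\sum_v\rho^{d(v)/2}$. For every $k$ we have $\Gamma\le|\{v:d(v)\le k\}|+\rho^{k/2}n$. So by Lemma \ref{lem:lean}(ii),
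\begin{equation}\label{eq:gamma}
\Gamma/n\to0\quad\text{as }s\to\infty,\text{ uniformly over lean trees.}
\end{equation}

\subsection{First- and second-order terms}
Let $a_k(v)$ be the sum of $\sigma(v,u)$ over the descendants $u$ at distance $k$ from $v$, so that $a_0(v)=1$. Define
$$
L_v=\sum_{k\ge1}a_k(v)U^{k-1}g,\qquad H_v=\sum_{k\ge0}a_k(v)U^kg,\qquad M_v=\sum_{k\ge0}\rho^k|a_k(v)|,
$$
and let $Y_v=M_v^2+\sum_cM_c^2$. Then $L_v=\sum_c\sigma_cH_c$ and $H_v=U(1+L_v)$. Also $1\le M_v\le\omega_v$, so $Y_v=O(1)$ for $v\notin R$. By \eqref{eq:basic} and $\int g=0$,
\begin{equation}\label{eq:linear}
\|L_v\|_2,\ \|H_v\|_2,\ \|L_v-a_1(v)g\|_\infty,\ \|H_v-g\|_\infty\le3M_v\eta,
\qquad\Bigl|\int L_v\Bigr|\le3M_v\eta^2.
\end{equation}
We have $|a_1(v)|\le\Delta$ by Lemma \ref{lem:random}(i). Cauchy--Schwarz and Lemma \ref{lem:random}(ii) give
\begin{equation}\label{eq:second}
\EE M_v^2\le3\sum_k\rho^k\,\EE\,a_k(v)^2\le3\omega_v,\qquad\EE Y_v\le9\omega_v.
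\end{equation}

For $v\notin R$, set
$$
N_v=\prod_c(1+\sigma_cH_c)-1-L_v,\qquad\theta_v=\int L_v+\int(1-\sigma_vg)N_v.
$$
Let $\psi_v(x)$ be the sum of the terms of degree at least three in $(1-\sigma_vx)\prod_c(1+\sigma_cx)$.

\begin{lemma}\label{lem:theta}
For $v\notin R$ we have $\|N_v\|_1+|\theta_v|\le CY_v\eta^2$, and
\begin{equation}\label{eq:theta}
\theta_v=\int L_v+\frac12\Bigl(\|L_v\|_2^2-\sum_c\|H_c\|_2^2\Bigr)+\int\psi_v(g)+O(\eta^3).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:linear} and the choice of $\eta_0$, we have $|H_c|\le\frac54$ and $|L_v|\le\Delta+1$. For $|x|\le\frac54$ the function $\chi(x)=(1+x)e^{-x}$ satisfies $|\chi(x)|\le1$ and $|\chi(x)-1|\le2x^2$. Hence
$$
|N_v|=\Bigl|e^{L_v}\Bigl(\prod_c\chi(\sigma_cH_c)-1\Bigr)+e^{L_v}-1-L_v\Bigr|\le C\Bigl(\sum_cH_c^2+L_v^2\Bigr).
$$
The first claim now follows from \eqref{eq:linear}.

For the second, expand $(1-\sigma_vg)N_v$ into $O(1)$ monomials in $g$ and the $H_c$. The monomials of degree two sum to $\frac12(L_v^2-\sum_cH_c^2)$. In a monomial of degree at least three, replace the factors $H_c$ by $g$ one at a time. Each replacement changes the integral by $O(\eta^3)$, because $\|H_c-g\|_\infty=O(\eta)$, two of the other factors have $L^2$ norm $O(\eta)$, and the rest are bounded.
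\end{proof}

\subsection{Propagating the error}
Call a function $E$ \textit{admissible} if $\|E\|_\infty=O(\eta^2)$ and $\int E=O(\eta^3)$. In the next lemma, the implicit constants in the conclusion also depend on those in the hypothesis, but $C$ does not.

\begin{lemma}[Fine step]\label{lem:fine}
Let $v\notin R$, and let $E_c$ be admissible for each child $c$. Then
$$
(J+\sigma_vU)\prod_c(1+\sigma_cH_c+E_c)=e^{\theta_v}(1+\sigma_vH_v+E_v),
$$
where $E_v$ is admissible and
\begin{align}
\|E_v\|_2&\le CY_v\eta^2+\rho\sum_c\|E_c\|_2+O(\eta^3),\label{eq:E2}\\
\|E_v\|_\infty&\le CY_v\eta^2+\sum_c\|E_c\|_2+O(\eta^3).\label{eq:Einf}
\end{align}
If $\sigma_v=0$, then $E_v=O(\eta^3)$.
\end{lemma}

\begin{proof}
The product equals $1+L_v+N_v+\sum_cE_c$ plus $O(1)$ further terms. Each of these contains a factor $E_c$ and at least one more factor $H_{c'}$ or $E_{c'}$, so it has $L^1$ norm $O(\eta^3)$. Apply $J+\sigma_vU$, whose kernel is bounded by $2$. Using $\int E_c=O(\eta^3)$ and $\int UN_v=-\int gN_v$, we obtain
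$$
1+\sigma_vH_v+\theta_v+\sigma_v\Bigl(UN_v-\int UN_v+\sum_cUE_c\Bigr)+O(\eta^3).
$$
Multiplying by $e^{-\theta_v}=1-\theta_v+O(\eta^4)$ gives
$$
E_v=\sigma_v\Bigl(UN_v-\int UN_v+\sum_cUE_c-\theta_vH_v\Bigr)+O(\eta^3).
$$
Here $\int UE_c=-\langle g,E_c\rangle=O(\eta^3)$, while $\|\theta_vH_v\|_2=O(\eta^3)$ and $\|\theta_vH_v\|_\infty\le2|\theta_v|$. All the claims now follow from \eqref{eq:basic} and Lemma \ref{lem:theta}.
\end{proof}

The second step needs no bound on $M_v$ or on the number of children of $v$.

\begin{lemma}[Crude step]\label{lem:crude}
Let $\kappa_v=C_0M_v^2\eta^2$, where $C_0$ is large in terms of $\Delta$. For every vertex $v$,
$$
(J+\sigma_vU)e^{L_v}\le e^{2\kappa_v}(1+\sigma_vH_v+E_v),\qquad\text{where }E_v=-\frac{\kappa_v}{1+\kappa_v}\sigma_vH_v.
$$
Moreover $\|E_v\|_\infty\le4\kappa_v$. If $v$ has a parent outside $R$, then $E_v$ is admissible and $\|E_v\|_2=O(\eta^3)$.
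\end{lemma}

\begin{proof}
Suppose first that $M_v\eta\le1$. Then $|H_v|\le4$ and $|L_v|\le\Delta+3$, so $e^{L_v}\le1+L_v+CL_v^2$. The kernel of $J+\sigma_vU$ takes values in $[0,2]$, so by \eqref{eq:linear},
$$
0\le(J+\sigma_vU)e^{L_v}\le1+\sigma_vH_v+\int L_v+2C\|L_v\|_2^2\le1+\sigma_vH_v+\kappa_v.
$$
If instead $M_v\eta>1$, then $(J+\sigma_vU)e^{L_v}\le2e^{\Delta+3M_v\eta}\le e^{\kappa_v}$ and $|H_v|\le4M_v\eta\le\kappa_v$. In both cases $\|E_v\|_\infty\le4\kappa_v$ and
$$
0\le(J+\sigma_vU)e^{L_v}\le e^{\kappa_v}(1+\sigma_vH_v+\kappa_v)=e^{\kappa_v}(1+\kappa_v)(1+\sigma_vH_v+E_v).
$$
This gives the stated inequality. If the parent of $v$ is outside $R$, then $M_v\le2s$, so $\kappa_v=O(\eta^2)$ and $\|H_v\|_2=O(\eta)$. The last claim follows.
\end{proof}

Working up from the leaves, we now construct numbers $Z_v>0$ and functions $E_v$ with
\begin{equation}\label{eq:majorant}
F_v\le Z_v(1+\sigma_vH_v+E_v).
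\end{equation}
Since $F_c\ge0$ and $J+\sigma_vU$ has a nonnegative kernel, the bounds for the children may be substituted into \eqref{eq:recursion}. If $v\notin R$, apply Lemma \ref{lem:fine} and take $Z_v=e^{\theta_v}\prod_cZ_c$. If $v\in R$, first use $1+x\le e^x$ to get
$$
\prod_cF_c\le e^{L_v}\prod_cZ_ce^{\|E_c\|_\infty}.
$$
Then apply Lemma \ref{lem:crude} and take $Z_v=e^{2\kappa_v}\prod_cZ_ce^{\|E_c\|_\infty}$.

For $v\in R$, the function $E_v$ does not depend on the errors below $v$. Between vertices of $R$, Lemma \ref{lem:fine} is applied at most $s$ times in succession. Hence all implicit constants stay bounded in terms of $s$ and $\Delta$, whatever the depth of $T$.

We next bound $\|E_u\|_\infty$ when the parent of $u$ lies in $R$. If $u\in R$, it is at most $CY_u\eta^2$. Otherwise $u$ is the top vertex of a component $Q$ of $T-R$. Apply \eqref{eq:Einf} at $u$ and \eqref{eq:E2} at the other vertices of $Q$. Children that lie in $R$ contribute only $O(\eta^3)$, so
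$$
\|E_u\|_\infty\le C\eta^2\sum_{v\in Q}\rho^{\dist(u,v)}Y_v+O(\eta^3).
$$
Here $\dist(u,v)\ge d(v)-1$, and each component $Q$ arises at most once. Evaluating \eqref{eq:majorant} at the root, where $\sigma_v=0$ and $E_v=O(\eta^3)$, we conclude that
\begin{equation}\label{eq:upper}
\tau(D)\le\exp\Bigl(\sum_{v\notin R}\theta_v+C\eta^2\sum_v\rho^{d(v)}Y_v+O(n\eta^3)\Bigr).
\end{equation}

\subsection{Comparison with the pieces}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Root each component of $D-R$ at its top vertex, and use primes for the quantities above computed in that component. We still have $M'_v\le\omega_v$. Since $R$ is closed under taking partners, we also have $|a'_1(v)|\le\Delta$. Thus \eqref{eq:linear}, \eqref{eq:second} and Lemmas \ref{lem:theta} and \ref{lem:fine} hold for the primed quantities. Lemma \ref{lem:fine} is an identity, so applying it throughout each component gives
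\begin{equation}\label{eq:pieces}
\tau(D-R)=\exp\Bigl(\sum_{v\notin R}\theta'_v+O(n\eta^3)\Bigr).
\end{equation}

If $d(v)=1$, then $|\theta_v-\theta'_v|\le C(Y_v+Y'_v)\eta^2$ by Lemma \ref{lem:theta}. If $d(v)\ge2$, then $v$ has the same parent and children in $D$ and in $D-R$, so $\psi'_v=\psi_v$. For $u\notin R$ put
$$
\widetilde M_u=\sum_k\rho^k|a_k(u)-a'_k(u)|.
$$
As in \eqref{eq:linear}, both $L_u-L'_u$ and $H_u-H'_u$ have $L^2$ norm at most $3\widetilde M_u\eta$, and $|\int(L_u-L'_u)|\le3\widetilde M_u\eta^2$. So for $d(v)\ge2$, equation \eqref{eq:theta} gives
$$
|\theta_v-\theta'_v|\le C\eta^2\sum_u\widetilde M_u(M_u+M'_u)+O(\eta^3),
$$
where $u$ ranges over $v$ and its children. Combining these bounds with \eqref{eq:upper} and \eqref{eq:pieces}, we obtain $\tau(D)\le e^{\Xi\eta^2}\tau(D-R)$ with
$$
\Xi=C\sum_v\rho^{d(v)}Y_v+C\sum_{v\notin R}\rho^{d(v)}Y'_v+C\sum_{v\notin R}\widetilde M_v(M_v+M'_v)+C_1\eta_0n,
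$$
where $C_1$ depends only on $s$ and $\Delta$. This random variable does not depend on $W$.

It remains to bound $\EE\,\Xi$. For any vertices $u$ and $v$, the number $d(v)+\dist(v,u)$ is at least $d(u)$ and at least $\dist(v,u)$, so it is at least their average. Therefore
$$
\sum_v\rho^{d(v)}\omega_v\le\sum_u\rho^{d(u)/2}\sum_{k\ge0}\rho^{k/2}\le C\Gamma.
$$
By \eqref{eq:second}, the first two sums in $\Xi$ thus have expectation at most $C\Gamma$.

For the third sum, $a_k(v)-a'_k(v)$ is the sum of $\sigma(v,u)$ over those descendants $u$ at distance $k$ whose path to $v$ meets $R$. Every such $u$ has $d(u)\le k$. Cauchy--Schwarz and Lemma \ref{lem:random}(ii) give
$$
\sum_{v\notin R}\EE\widetilde M_v^2\le3\sum_u\sum_{k\ge d(u)}\rho^k\le9\Gamma.
$$
Also $\sum_{v\notin R}\EE(M_v+M'_v)^2\le36n$ by \eqref{eq:second}. One more application of Cauchy--Schwarz yields
$$
\EE\,\Xi\le C\Gamma+C\sqrt{n\Gamma}+C_1\eta_0n.
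$$
Since $C$ does not depend on $s$, by \eqref{eq:gamma} we may choose $s\ge8/\eps$ so large that the first two terms sum to at most $\eps n/2$. We then choose $\eta_0$ small enough for all the preceding estimates and so that $C_1\eta_0\le\eps/2$.
\end{proof}

\end{document}
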